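\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\by}{\mathbf{y}}
\renewcommand{\hat}{\widehat}

\title{A Short Proof of Strong Bounds for 3-Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kelley and Meka that a subset of $\{1,\ldots,N\}$ of density $2^{-d}$ contains at least $2^{-O(d^{12})}N^2$ three-term arithmetic progressions. The proof gives $d^6\log d$ in place of $d^{12}$, which matches the recent bound of Raghavan.

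We work throughout with probability distributions whose logarithms are Lipschitz. The argument needs no regular Bohr sets, no form of Chang's lemma, and no unbalancing lemma. Apart from Fourier inversion, the only result it quotes is Hoeffding's inequality.
\end{abstract}

\section{Introduction}

Call a solution of $x+y=2z$ a \emph{3-progression}, and call it \emph{trivial} if $x=y=z$. How dense can a set $A\subseteq[N]=\{1,\ldots,N\}$ be if all of its 3-progressions are trivial? This paper gives a short proof of the following answer.

\begin{thm}\label{thm:free}
Let $N$ be sufficiently large. If $A\subseteq[N]$ contains no nontrivial 3-progression, then
\[
 |A|/N\le 2^{-\Omega\left((\log N/\log\log N)^{1/6}\right)}.
\]
\end{thm}

Roth \cite{roth} showed that the density of such a set is $O(1/\log\log N)$. A long series of improvements led to the bound $O(1/(\log N)^{1+c})$ of Bloom and Sisask \cite{bs20}. Kelley and Meka \cite{km} then proved the first bound of the form $2^{-\Omega((\log N)^\beta)}$, with $\beta=1/12$. Bloom and Sisask simplified their proof \cite{bs-exp} and raised the exponent to $1/9$ \cite{bs-imp}. The bound in Theorem~\ref{thm:free} is due to Raghavan \cite{rag}, and is the best that we know of. Behrend's construction \cite{behrend} shows that $\beta$ cannot exceed $1/2$.

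As in \cite{km}, the bound comes from a counting statement. Kelley and Meka prove the next theorem with $d^{12}$ in the exponent.

\begin{thm}\label{thm:count}
Let $d\ge2$. A set $A\subseteq[N]$ with $|A|\ge2^{-d}N$ has at least $2^{-O(d^6\log d)}N^2$ solutions to $x+y=2z$.
\end{thm}

We deduce this from the same statement for groups.

\begin{thm}\label{thm:group}
Let $d\ge2$ and let $G$ be a finite abelian group of odd order. A set $A\subseteq G$ with $|A|\ge2^{-d}|G|$ has at least $2^{-O(d^6\log d)}|G|^2$ solutions to $x+y=2z$.
\end{thm}

Our contribution is the proof. It keeps two central ideas of the earlier work, the sifting of Kelley and Meka and the sampling argument of Croot and Sisask \cite{cs}, and proves both in the simple forms needed. It dispenses with most of the machinery that has surrounded them. Appendix~\ref{sec:comparison} compares the proofs and gives the source of each ingredient.

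\section{Technical introduction}

Let $f$ be a suitable multiple of the indicator function of $A$. We generate a random 3-progression
\[
 (2x+u,\ 2y-u,\ x+y),
\]
where $u$ has a symmetric distribution and $x,y$ come from a much narrower one. Two kernels govern the argument:
\[
 H(x,y)=\E_u f(2x+u)f(2y-u),\qquad Q(x,y)=\E_u f(2x+u)f(2y+u).
\]
The weighted number of progressions is $\E f(x+y)H(x,y)$, so we want $H$ to be small only very rarely. We get this from an upper bound on the moments $M_p=\E Q(x,y)^p$. There are four steps.

\begin{enumerate}
\item \textbf{Spreadness} (Section~\ref{sec:spread}). We define an increasing family of classes of \emph{smooth} distributions. By the pigeonhole principle, there is a stage at which enlarging the class hardly increases the largest mass that can be put on $A$. We can then arrange that $f$ has mean at most $1$ under every relevant smooth distribution, and mean nearly $1$ at each point of our random progression.

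\item \textbf{From dense to smooth distributions} (Section~\ref{sec:invariance}). We prove a general inequality for nonnegative functions with nonnegative Fourier coefficients. Together with spreadness, it gives
\[
 \E_{x,y\sim\xi}Q\le1.05+\tfrac1{20}\Big(\E_{x,y\sim\xi}Q^2\Big)^{1/2}
\]
for every reweighting $\xi$ of the narrow distribution that is not too concentrated. Allowing the second moment on the right is what keeps the proof of this step short.

\item \textbf{Sifting} (Section~\ref{sec:sifting}). Weighting the pair $(x,y)$ by $Q^p$ produces a mixture of product distributions. Averaging the last inequality over this mixture shows that the ratio $M_{p+1}/M_p$, once it is noticeably larger than $1$, doubles with each increase of $p$. Since $Q\le2^d$, this cannot go on, and so $M_{4d}\le(5/4)^{4d}$.

\item \textbf{Reflection} (Section~\ref{sec:proof}). Reflecting the functions $u\mapsto f(2y-u)$ about their means preserves their inner products with one another, and turns $H$ into roughly $2-H$. One application of Cauchy--Schwarz then bounds the $p$-th moment of the reflected kernel by $M_p$. Hence $H$ is rarely small.
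\end{enumerate}

\section{Preliminaries}

\subsection{Conventions}

Fix a finite abelian group $G$ of odd order. In proving Theorem~\ref{thm:group} we may increase $d$, so we assume that $d$ is an integer larger than a suitable absolute constant. Put
\[
 \eps=\tfrac1{100},\qquad J=400d,\qquad D=4d^2,\qquad R=\eps^{-7}d^4,\qquad K=d^7,
\]
and let $\Lambda=1+JR\ln(8K^J)$. Then $\Lambda=O(d^6\log d)$, so $K$ is much larger than both $R$ and $\Lambda$.

A \emph{distribution} is a function $\mu:G\to\R_{\ge0}$ with sum $1$. Inequalities between functions are pointwise, and variables listed under an expectation are independent. For a character $\gamma$ of $G$ and a function $F$ on $G$, write
\[
 \hat\mu(\gamma)=\E_{x\sim\mu}\gamma(x),\qquad \ip{\mu\star\mu}{F}=\E_{x,y\sim\mu}F(x-y).
\]
Following \cite{km}, we call $F$ \emph{spectrally positive} if $F=\sum_\gamma c_\gamma\gamma$ with every $c_\gamma\ge0$. In that case $\ip{\mu\star\mu}{F}=\sum_\gamma c_\gamma|\hat\mu(\gamma)|^2$.

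Hoeffding's inequality \cite{hoeffding} states that the average of $k$ independent random variables with values in $[0,b]$ differs from its expectation by more than $\eta$ with probability at most $2e^{-2k\eta^2/b^2}$.

\subsection{Smooth distributions}

\begin{definition}[Gauges and smoothness]
Let $0\le j\le J$ be an integer. A \emph{gauge of level $j$} is a function on $G$ of the form
\[
 \|t\|=K^j\max_{\gamma\in\Gamma}|\gamma(t)-1|,
\]
where $\Gamma$ is a set of at most $jR$ characters and an empty maximum is $0$. A distribution $\mu$ is \emph{smooth} for this gauge if
\[
 \mu(x+t)\le e^{\|t\|}\mu(x)\qquad\text{for all }x,t\in G.
\]
It is \emph{$j$-smooth} if it is smooth for some gauge of level $j$.
\end{definition}

Gauges satisfy $\|{-t}\|=\|t\|$ and $\|s+t\|\le\|s\|+\|t\|$. In particular, if $\mu$ is smooth for $\|\cdot\|$ and $g\ge0$, then
\begin{equation}\label{eq:shift}
 \E_{x\sim\mu}g(x+t)\ge e^{-\|t\|}\E_{x\sim\mu}g(x).
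\end{equation}
If $\|\cdot\|$ has level $j<J$, then $K\|\cdot\|$ has level $j+1$, so a $j$-smooth distribution is $(j+1)$-smooth. If $x$ has a $j$-smooth distribution, then so do $a+x$ and $a+2x$ for each fixed $a$. For the latter, note that halving is an automorphism of $G$, so $t\mapsto\|t/2\|$ is again a gauge of level $j$.

\begin{lem}[A smooth distribution near zero]\label{lem:narrow}
Let $\|\cdot\|$ be a gauge of level $j<J$, and let $\mu$ be the distribution proportional to $e^{-K\|x\|}$. Then $\mu$ is symmetric and smooth for $K\|\cdot\|$, and
\[
 \mu\le e^{\Lambda}/|G|,\qquad \mu\{x:\|x\|\le\eps\}\ge e^{-\eps}.
\]
\end{lem}

\begin{proof}
Symmetry is clear, and smoothness is the triangle inequality. Cut the unit circle into $8K^{j+1}$ equal arcs. By the pigeonhole principle, there is a set of at least $(8K^{j+1})^{-|\Gamma|}|G|\ge e^{1-\Lambda}|G|$ elements on which each $\gamma\in\Gamma$ stays within one arc. Subtracting one of these elements from all of them gives as many points $x$ with $K\|x\|\le1$. Hence $\sum_xe^{-K\|x\|}\ge e^{-\Lambda}|G|$, and
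\[
 \mu(x)\le e^{\Lambda-K\|x\|}/|G|.
\]
This gives the first bound. It also shows that $\mu\{x:\|x\|>\eps\}\le e^{\Lambda-\eps K}\le1-e^{-\eps}$.
\end{proof}

\section{Obtaining spreadness}\label{sec:spread}

Fix $A\subseteq G$ with $|A|\ge2^{-d}|G|$. Let $\sigma_j$ be the maximum of $\mu(A)$ over all $j$-smooth $\mu$; it exists by compactness. The uniform distribution is $0$-smooth, so
\[
 2^{-d}\le\sigma_0\le\sigma_1\le\cdots\le\sigma_J\le1.
\]
Since $e^{\eps J/4}>2^d$, there is an $\ell\le J-4$ with $\sigma_{\ell+4}\le e^\eps\sigma_\ell$. Put $f=\mathbf 1_A/\sigma_{\ell+4}$. Then $0\le f\le2^d$, and $f$ is \emph{spread} in the sense that
\begin{equation}\label{eq:spread}
 \E_{t\sim\beta}f(t)\le1\qquad\text{for every $(\ell+4)$-smooth distribution }\beta.
\end{equation}
On the other hand, $f$ has mean at least $e^{-\eps}$ under some distribution $\mu_0$ that is smooth for a gauge $\|\cdot\|$ of level $\ell$. Using this gauge, define
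\[
 \mu_1(u)\propto e^{-K\|u\|},\qquad \mu_2(x)\propto e^{-K^2\|x\|},\qquad B=\{x:K\|x\|\le\eps\},
\]
and let $\pi$ be $\mu_2$ conditioned on $B$. Lemma~\ref{lem:narrow}, applied to $\|\cdot\|$ and to $K\|\cdot\|$, shows that $\mu_1$ is $(\ell+1)$-smooth, that $\mu_2$ is $(\ell+2)$-smooth, and that $\pi\le e^\eps\mu_2$.

\begin{lem}[Choosing the origin]\label{lem:origin}
After replacing $A$ by a translate, we have
\[
 \E_{x,y\sim\pi}f(x+y)\ge0.9
 \qquad\text{and}\qquad
 m(x):=\E_{u\sim\mu_1}f(2x+u)\in[0.9,1]\quad\text{for all }x\in B.
\]
\end{lem}

\begin{proof}
Let $P_1(a)=\E_{u\sim\mu_1}f(a+u)$ and $P_2(a)=\E_{x,y\sim\pi}f(a+x+y)$. By \eqref{eq:spread} and $\pi\le e^\eps\mu_2$, we have $P_1\le1$ and $P_2\le e^\eps$ everywhere.

By \eqref{eq:shift}, $\E_{a\sim\mu_0}f(a+t)\ge e^{-2\eps}$ whenever $\|t\|\le\eps$. This condition always holds for $t=x+y$, and it holds with probability at least $e^{-\eps}$ for $t=u$. Averaging over $a\sim\mu_0$, we find an $a$ with
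\[
 P_1(a)+P_2(a)\ge e^{-3\eps}+e^{-2\eps}\ge1.95.
\]
Both terms are therefore at least $0.93$. Translate $A$, and with it $f$, so that $a=0$. This affects neither \eqref{eq:spread} nor the number of 3-progressions. For $x\in B$, \eqref{eq:shift} gives $m(x)=P_1(2x)\ge e^{-2\eps}P_1(0)\ge0.9$.
\end{proof}

\section{From dense to smooth distributions}\label{sec:invariance}

The results of this section do not involve $A$. Their purpose is the following inequality.

\begin{prop}[Comparison inequality]\label{prop:compare}
Let $\mu$ be $j$-smooth, where $j\le J-2$, and let $\xi\le e^D\mu$ be a distribution. If $F:G\to\R_{\ge0}$ is spectrally positive, then there is a $(j+2)$-smooth distribution $\beta$ with
\[
 \ip{\xi\star\xi}{F}\le\ip{\beta\star\beta}{F}+4\eps\ip{\xi\star\xi}{F^2}^{1/2}.
\]
\end{prop}

We first find a large set $T$ of almost-periods, by the method of Croot and Sisask. We then find a smooth distribution relative to which $T$ has no large Fourier coefficient.

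\subsection{Sampling}

\begin{lem}[Sampling]\label{lem:sample}
Let $\mu$ be $j$-smooth, where $j<J$, let $\xi\le e^D\mu$ be a distribution, and let $\phi:G\to[0,1/\eps]$. Put $\Phi(s)=\E_{x,y\sim\xi}\phi(x-y+s)$. There are a $(j+1)$-smooth distribution $\mu'$ and a set $T$ with $\mu'(T)\ge e^{-\eps R/4}$ such that
\[
 |\Phi(t-t')-\Phi(0)|\le\eps\qquad\text{for all }t,t'\in T.
\]
\end{lem}

\begin{proof}
In this proof, $\|\cdot\|$ is a gauge of level $j$ for which $\mu$ is smooth. Let $k=16D/\eps^4$. For $\by\in G^k$ define
\[
 g(z)=\E_{y\sim\xi}\phi(z-y),\qquad g_{\by}(z)=\frac1k\sum_{i=1}^k\phi(z-y_i).
\]
Call $\by$ \emph{good} if $\mu\{z:|g_\by(z)-g(z)|>\eps/4\}\le4e^{-2D}$. If $\by\sim\xi^k$, then by Hoeffding's inequality each fixed $z$ lies in this exceptional set with probability at most $2e^{-2D}$. By Markov's inequality, $\by$ is good with probability at least $1/2$.

If $x\sim\xi$ and $\|s\|\le2$, the distribution of $x+s$ is at most $e^{D+2}\mu$. Since $\Phi(s)=\E_{x\sim\xi}g(x+s)$, every good $\by$ satisfies
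\begin{equation}\label{eq:good}
 \Big|\E_{x\sim\xi}g_\by(x+s)-\Phi(s)\Big|\le\frac\eps4+\frac1\eps\cdot e^{D+2}\cdot4e^{-2D}\le\frac\eps2
 \qquad\text{whenever }\|s\|\le2.
\end{equation}

Write $\by+t=(y_1+t,\ldots,y_k+t)$. If $\|t\|\le1$, then $\mu(y-t)\ge e^{-D-1}\xi(y)$ for all $y$. So for $\by\sim\mu^k$, the tuple $\by+t$ is good with probability at least $\frac12e^{-(D+1)k}$. Let $\mu'$ be the distribution from Lemma~\ref{lem:narrow}, which gives mass at least $1/2$ to $\{t:\|t\|\le1\}$. Averaging over $t\sim\mu'$, we can fix $\by$ so that the set
\[
 T=\{t:\|t\|\le1\text{ and }\by+t\text{ is good}\}
\]
has $\mu'(T)\ge\frac14e^{-(D+1)k}\ge e^{-2Dk}$. This is large enough, as $2Dk=512\eps^{-4}d^4\le\eps R/4$.

Finally, let $t,t'\in T$. By definition, $g_{\by+t}(x+t-t')=g_{\by+t'}(x)$ for all $x$. Average over $x\sim\xi$. By \eqref{eq:good}, the left side is then within $\eps/2$ of $\Phi(t-t')$, and the right side is within $\eps/2$ of $\Phi(0)$.
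\end{proof}

\subsection{Tilting}

\begin{lem}[Tilting]\label{lem:tilt}
Let $\mu$ be $j$-smooth, where $j<J$, and suppose that $\mu(T)\ge e^{-\eps R/4}$. There are a $(j+1)$-smooth distribution $\beta$ and a distribution $\nu$ supported on $T$ such that $|\hat\nu(\gamma)-\hat\beta(\gamma)|\le\eps$ for every character $\gamma$.
\end{lem}

\begin{proof}
Start with $\beta=\mu$, and let $\nu$ always denote $\beta$ conditioned on $T$. If the conclusion fails for some $\gamma$, choose $\omega$ of modulus $1$ so that $v=2+\operatorname{Re}(\omega\gamma)$ satisfies $\mathbb E_\nu v>\mathbb E_\beta v+\eps$. Replace $\beta$ by $v\beta/\mathbb E_\beta v$. Since $1\le v\le3$, this multiplies $\beta(T)$ by
\[
 \mathbb E_\nu v\,/\,\mathbb E_\beta v\ge1+\eps/3\ge e^{\eps/4}.
\]
As $\beta(T)\le1$, the process stops after at most $R$ steps.

Each factor satisfies $v(x+t)\le v(x)+|\gamma(t)-1|\le e^{|\gamma(t)-1|}v(x)$. Add the characters used to those in the gauge of $\mu$. There are at most $(j+1)R$ in all, and $K^j+R\le K^{j+1}$, so the final $\beta$ is $(j+1)$-smooth.
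\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
The claim is trivial if $\ip{\xi\star\xi}{F^2}=0$, so scale $F$ to make $\ip{\xi\star\xi}{F^2}=1$. Then $\ip{\xi\star\xi}{F}\le1$. Let $\phi=\min(F,1/\eps)$, so that $\phi\le F\le\phi+\eps F^2$. Take $\mu'$ and $T$ from Lemma~\ref{lem:sample}, and apply Lemma~\ref{lem:tilt} to them to get $\beta$ and $\nu$. Writing $F=\sum_\gamma c_\gamma\gamma$, we have
\[
 \ip{\xi\star\xi}{F}-2\eps\le\Phi(0)-\eps
 \le\E_{t,t'\sim\nu}\ \E_{x,y\sim\xi}F(x-y+t-t')
 =\sum_\gamma c_\gamma|\hat\xi(\gamma)|^2|\hat\nu(\gamma)|^2 .
\]
Now $|\hat\nu|^2\le|\hat\beta|^2+2\eps$ and $|\hat\xi|\le1$. So the last sum is at most
\[
 \sum_\gamma c_\gamma|\hat\beta(\gamma)|^2+2\eps\sum_\gamma c_\gamma|\hat\xi(\gamma)|^2\le\ip{\beta\star\beta}{F}+2\eps.\qedhere
\]
\end{proof}

\section{Sifting, and upper bounds from spreadness}\label{sec:sifting}

We return to the setting of Section~\ref{sec:spread}, with the origin chosen as in Lemma~\ref{lem:origin}. Unless indicated otherwise, expectations are now over $x,y\sim\pi$ and $u,u_1,u_2,\ldots\sim\mu_1$. For $x,y\in B$ and integers $p\ge0$, let
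\[
 Q(x,y)=\E_uf(2x+u)f(2y+u),\qquad M_p=\E_{x,y}Q(x,y)^p.
\]
We have $0\le Q(x,y)\le2^dm(x)\le2^d$. Also $Q(x,x)\ge m(x)^2>0$, so every $M_p$ is positive.

\begin{lem}[Dense reweightings]\label{lem:dense}
Every distribution $\xi\le e^D\mu_2$ supported on $B$ satisfies
\[
 \E_{x,y\sim\xi}Q(x,y)\le1.05+\tfrac1{20}\Big(\E_{x,y\sim\xi}Q(x,y)^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $h=f\sqrt{\mu_1}$ and
\[
 F(t)=\sum_{z\in G}h(z)h(z+2t)=\frac1{|G|}\sum_\gamma\Big|\sum_zh(z)\gamma(z)\Big|^2\gamma(t)^2 .
\]
Thus $F$ is nonnegative and spectrally positive, and $F(x-y)=\sum_zh(z+2x)h(z+2y)$. For $x\in B$, the ratio $\mu_1(z+2x)/\mu_1(z)$ lies between $e^{-2\eps}$ and $e^{2\eps}$. Therefore
\begin{equation}\label{eq:QF}
 e^{-2\eps}F(x-y)\le Q(x,y)\le e^{2\eps}F(x-y)\qquad\text{for }x,y\in B.
\end{equation}
If $\beta$ is $(\ell+4)$-smooth, then Cauchy--Schwarz and \eqref{eq:spread} give
\begin{align*}
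 \ip{\beta\star\beta}{F}=\sum_z\Big(\E_{t\sim\beta}h(z+2t)\Big)^2
 &\le\sum_z\Big(\E_{t\sim\beta}f(z+2t)\Big)\Big(\E_{t\sim\beta}(f\mu_1)(z+2t)\Big)\\
 &\le\sum_zf(z)\mu_1(z)\le1.
\end{align*}
So Proposition~\ref{prop:compare}, with $\mu=\mu_2$ and $j=\ell+2$, yields $\ip{\xi\star\xi}{F}\le1+4\eps\ip{\xi\star\xi}{F^2}^{1/2}$. The lemma follows from \eqref{eq:QF}, because $e^{2\eps}\le1.05$ and $4\eps e^{4\eps}\le1/20$.
\end{proof}

\begin{prop}[Moment bound]\label{prop:moment}
We have $M_{4d}\le(5/4)^{4d}$.
\end{prop}

\begin{proof}
Let $1\le p\le5d$. Given $u_1,\ldots,u_p$, put $w(x)=\prod_{i=1}^pf(2x+u_i)$ and $W(x,y)=w(x)w(y)$. We claim that
\begin{equation}\label{eq:sift}
 \E_{x,y}WQ\le1.05\E_{x,y}W+\tfrac1{20}\Big(\E_{x,y}W\Big)^{1/2}\Big(\E_{x,y}WQ^2\Big)^{1/2}+2^{-d}.
\end{equation}
If $\mathbb E_\pi w<2^{-d}$, the left side is at most $2^{-2d}\cdot2^d$. Otherwise the distribution $\xi=w\pi/\mathbb E_\pi w$ satisfies $\xi\le2^{5d^2+d}e^\eps\mu_2\le e^D\mu_2$, and \eqref{eq:sift} follows on multiplying the conclusion of Lemma~\ref{lem:dense} by $(\mathbb E_\pi w)^2$.

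The expectation of $W(x,y)$ over $u_1,\ldots,u_p$ is $Q(x,y)^p$. Averaging \eqref{eq:sift} and using Cauchy--Schwarz, we get
\begin{equation}\label{eq:recursion}
 M_{p+1}\le1.05\,M_p+\tfrac1{20}\sqrt{M_pM_{p+2}}+2^{-d}.
\end{equation}
Let $\lambda_p=M_{p+1}/M_p$ for $p\ge0$. These ratios are nondecreasing by Cauchy--Schwarz, and they are at most $2^d$ because $Q\le2^d$.

Suppose that $M_{4d}=\lambda_0\cdots\lambda_{4d-1}$ exceeds $(5/4)^{4d}$. Then $\lambda_p>5/4$ and $M_p\ge1$ for all $p\ge4d$. For $4d\le p<5d$, dividing \eqref{eq:recursion} by $M_p$ gives
\[
 \lambda_p\le1.1+\tfrac1{20}\lambda_{p+1}\le0.9\,\lambda_p+\tfrac1{20}\lambda_{p+1},
\]
and so $\lambda_{p+1}\ge2\lambda_p$. Hence $\lambda_{5d}>2^d$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:free}, \ref{thm:count} and \ref{thm:group}}\label{sec:proof}

For $x,y\in B$, let $H(x,y)=\E_uf(2x+u)f(2y-u)$.

\begin{lem}[Reflection]\label{lem:reflect}
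For every integer $p\ge1$,
\[
 \E_{x,y}\big(2m(x)m(y)-H(x,y)\big)^p\le M_p.
\]
\end{lem}

\begin{proof}
Put $a_x(u)=f(2x+u)$ and $b_y(u)=2m(y)-f(2y-u)$. Expanding the products and using the symmetry of $\mu_1$, we find that
\[
 \E_ua_xa_y=\E_ub_xb_y=Q(x,y),\qquad \E_ua_xb_y=2m(x)m(y)-H(x,y).
\]
The quantity to be bounded is therefore
\[
 \E_{u_1,\ldots,u_p}\Big[\Big(\E_x\prod_{i=1}^pa_x(u_i)\Big)\Big(\E_y\prod_{i=1}^pb_y(u_i)\Big)\Big].
\]
Each of the two factors has mean square $M_p$, so the claim follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
If $H(x,y)\le0.1$, then $2m(x)m(y)-H(x,y)\ge3/2$ by Lemma~\ref{lem:origin}. Apply Lemma~\ref{lem:reflect} with the even exponent $p=4d$. By Markov's inequality and Proposition~\ref{prop:moment},
\[
 \P\big(H(x,y)\le0.1\big)\le(5/6)^{4d}\le2^{-d-1},
\]
where the last step holds because $(5/6)^4<1/2$ and $d$ is large. Since $f\le2^d$, these pairs contribute at most $0.5$ to $\E f(x+y)$, which is at least $0.9$. Thus
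\[
 \E_{x,y,u}f(2x+u)f(2y-u)f(x+y)=\E_{x,y}H(x,y)f(x+y)\ge0.1\cdot0.4=\tfrac1{25}.
\]
So the random 3-progression $(2x+u,2y-u,x+y)$ lies in $A^3$ with probability at least $2^{-3d}/25$.

Once $x$ is given, the progression determines $u$ and $y$. By Lemma~\ref{lem:narrow}, any one progression therefore occurs with probability at most $(\max\mu_1)(\max\pi)\le e^{2\Lambda+\eps}/|G|^2$. The number of 3-progressions in $A$ is at least
\[
 \tfrac1{25}\,2^{-3d}e^{-2\Lambda-\eps}|G|^2=2^{-O(d^6\log d)}|G|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:free}]
View $A\subseteq[N]$ as a subset of $\Z/(2N+1)\Z$, where it has density at least $2^{-d-2}$. This creates no new 3-progressions, as $|x+y-2z|<2N+1$ for $x,y,z\in[N]$. So Theorem~\ref{thm:count} follows from Theorem~\ref{thm:group}.

If $A$ is nonempty and has only trivial 3-progressions, it has at most $N$ of them. With $d=\max\{2,\log_2(N/|A|)\}$, Theorem~\ref{thm:count} then gives $\log N=O(d^6\log d)$, which is Theorem~\ref{thm:free}.
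\end{proof}

\appendix

\section{Comparison with earlier proofs}\label{sec:comparison}

\textbf{What has been removed.}
The simplest earlier proof over the integers that we know of is that of Bloom and Sisask \cite{bs-exp}. It already avoids the generalized progressions and Freiman homomorphisms of \cite{km}. Both papers import an almost-periodicity theorem for Bohr sets from Schoen and Sisask \cite{ss}. That theorem follows the method of Sanders \cite{sanders-br}, and rests on the Croot--Sisask lemma and a local form of Chang's lemma \cite{chang}. The table compares this route, imported results included, with ours.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.46\textwidth}|p{0.44\textwidth}}
Earlier route & This paper\\ \hline
Regular Bohr sets and their boundary estimates & One pointwise inequality, and Lemma~\ref{lem:narrow}\\
Density increments along nested Bohr sets & A pigeonhole on the numbers $\sigma_j$\\
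$L^p$ almost-periodicity, with long sums of almost-periods & Hoeffding's inequality, with a single difference $t-t'$\\
Local Chang lemma, via dissociated sets & The greedy reweighting in Lemma~\ref{lem:tilt}\\
Sifting to select two sets at different scales & Averaging one inequality, which gives \eqref{eq:recursion}\\
Comparison with a spectrally positive measure, decoupling, and unbalancing by odd moments & One use of Cauchy--Schwarz, in Lemma~\ref{lem:reflect}
\end{tabular}
\end{center}

\textbf{The overall plan.}
Passing from spreadness to high moments of the self-correlation, and from these to a lower bound on the convolution, is the strategy of Kelley and Meka. The identity $\E_{u_1,\ldots,u_p}W=Q^p$ is their sifting identity. The choice of origin in Lemma~\ref{lem:origin} is Bourgain's averaging over two scales \cite{bourgain}. Exponentially decaying substitutes for Bohr sets appear in Green's work on arithmetic regularity \cite{green}. What we exploit here is that smoothness survives the reweighting in Lemma~\ref{lem:tilt}, so the output of that lemma can be inserted directly into \eqref{eq:spread}.

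\textbf{Sampling and tilting.}
Lemma~\ref{lem:sample} is the argument of Croot and Sisask \cite{cs} with weights. Ben-Sasson, Ron-Zewi, Tulsiani and Wolf \cite{brtw} showed that this argument can be run with elementary sampling bounds. Lemma~\ref{lem:tilt} is a weighted form of Roth's density increment, applied to the set of almost-periods. Its nearest relatives are the Riesz products on Bohr sets used by Sanders \cite{sanders-certain} and Lee's approach to Chang's lemma through exponential reweighting \cite{lee}. Hosseini, Kelley and Lovett \cite{hkl} also avoid long sums of almost-periods, in their work on the Bogolyubov--Ruzsa problem.

\textbf{The moment recursion.}
Bloom and Sisask \cite{bs-imp} observed that the Fourier comparison is best made on the self-correlation itself, and that its error can be measured by a quantity like $\ip{\xi\star\xi}{F}$. Raghavan \cite{rag} controlled this quantity by sifting repeatedly until it stops doubling, and this is the source of his bound. Propositions~\ref{prop:compare} and~\ref{prop:moment} build on those two ideas. The difference is that we put the error into an inequality valid for every dense $\xi$. The inequality can then be averaged, and the repeated construction of sets becomes a statement about the numbers $M_p$.

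\textbf{Reflection.}
Bloom and Sisask remark in \cite[Section~1]{bs-exp} that, for the uniform measure on a group, unbalancing can be replaced by discarding signs in a Fourier expansion. Lemma~\ref{lem:reflect} is a physical-space relative of that remark and of the decoupling inequality in \cite{km}. It holds with no error term for any distribution of $x,y$ and any symmetric distribution of $u$, so it needs no separate local version.

\end{document}
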